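\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hQ}{\widehat{Q}}
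\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\esupp}{esupp}
\DeclareMathOperator{\ch}{ch}

\title{Holomorphic two-forms and stable semiorthogonal indecomposability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Pirozhkov, if $X$ maps to a variety $Y$ with finite Albanese morphism, then every semiorthogonal decomposition of the derived category of $X$ is linear over $Y$. We show that, up to phantoms, holomorphic two-forms on $Y$ have the same effect as one-forms. This brings simply connected varieties into the theory. In particular, a surface is stably indecomposable up to phantoms if and only if it has no rational curves and $p_g+q>0$. We also prove that if $Y$ is a holomorphic symplectic variety or a minimal surface with $p_g>0$, then for every smooth projective $T$ each decomposition of $Y\times T$ agrees up to phantoms with one induced from $T$. The proofs deform the decomposition along a formal gerbe and untwist its generic fiber.
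\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety and $\D(X)$ its bounded derived category of coherent sheaves. Semiorthogonal decompositions of $\D(X)$ are hard to classify, largely because they are not local: the projection of a skyscraper sheaf to a component may be supported everywhere. The situation is better for decompositions that are \emph{linear} over a base $f\colon X\to Y$, meaning that their components are closed under tensoring with $f^*\Perf(Y)$. These can be restricted to open subsets of $Y$ and to fibers. Pirozhkov \cite{Pir23} found that over some bases linearity is automatic. We use the geometric form of his notion.

\begin{definition}[\textit{cf.} {\cite[Definition~1.3]{Pir23}, \cite[Definition~2.10]{Oka23}}]\label{def:ssi}
A smooth projective variety $Y$ is \emph{stably semiorthogonally indecomposable}, or SSI, if for every morphism $X\to Y$ from a smooth projective variety, every semiorthogonal decomposition of $\D(X)$ is $Y$-linear.
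\end{definition}

A variety finite over an abelian variety is SSI, and so are suitable fibrations built from such varieties; for these $Y$, all decompositions of a product $Y\times T$ come from $T$. See \cite[Theorems~1.4 and~1.5, Lemma~5.3]{Pir23}. These results, and the related work \cite{Lin21,Cau21,Oka23}, rest on the invariance of admissible subcategories under $\Pic^0$, discovered in \cite{KO15}. They give nothing when $Y$ is simply connected. Many simply connected varieties are known to be indecomposable, for example K3 surfaces and, by \cite{Pir25}, all minimal surfaces with $p_g>0$. Those proofs use sections of the canonical bundle, and so they do not apply to varieties over $Y$, or even to $Y\times\PP^1$.

We show that holomorphic two-forms can take the place of $\Pic^0$, provided that phantoms are disregarded. Recall that the projection functors of a decomposition $\D(X)=\langle\cA,\cB\rangle$ have Fourier--Mukai kernels $P$ and $Q$, which fit into a triangle $Q\to\cO_\Delta\to P$.

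\begin{definition}\label{def:agree}
Two decompositions of $\D(X)$ \emph{agree up to phantoms} if their kernels have the same classes in $K_0(X\times X)$. A smooth projective variety $Y$ is \emph{SSI up to phantoms} if, for every $X\to Y$ as in Definition~\ref{def:ssi}, every decomposition of $\D(X)$ agrees up to phantoms with a $Y$-linear one.
\end{definition}

Here $K_0$ is the integral Grothendieck group, not its numerical quotient. So corresponding components have the same noncommutative motive, and they define the same summands of $K$-theory and of Hochschild homology. A nonzero component whose kernel has class zero is a \emph{universal phantom} in the sense of \cite{GO13}.

Our two main results are as follows.

\begin{theorem}[{ = Theorem~\ref{impl:main}}]\label{thm:main}
Let $Y$ be a smooth projective variety without rational curves. Suppose that for each irreducible surface $Z\subset Y$, some holomorphic one-form or two-form on $Y$ has nonzero restriction to the smooth locus of $Z$. Then $Y$ is SSI up to phantoms. The same holds for any smooth projective variety finite over a product of such varieties.
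\end{theorem}

For example, a very general surface of degree at least $5$ in $\PP^3$ has no rational curves by \cite{Cle86}, so the theorem applies to it. Products of these surfaces and their ample divisors give simply connected examples in every dimension at least two. If $Y$ is an arbitrary surface with $p_g>0$, we obtain linearity away from finitely many rational curves; see Theorem~\ref{thm:relative}. For products, rational curves can be allowed.

\begin{theorem}[{ = Propositions~\ref{prop:symplectic} and~\ref{prop:nef}}]\label{thm:products}
Let $Y$ be a smooth projective variety of one of the following kinds:
\begin{enumerate}
\item a holomorphic symplectic variety;
\item a minimal surface with $p_g>0$;
\item a variety of dimension at least two with $\Omega^2_Y$ globally generated.
\end{enumerate}
Then for any smooth projective variety $T$, every decomposition of $\D(Y\times T)$ agrees up to phantoms with $\langle\D(Y)\boxtimes\cA_T,\D(Y)\boxtimes\cB_T\rangle$ for some decomposition $\D(T)=\langle\cA_T,\cB_T\rangle$.
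\end{theorem}

Both theorems produce an actual semiorthogonal decomposition, not only a splitting of invariants. In dimension two they give a complete answer.

\begin{corollary}\label{cor:surfaces}
Let $Y$ be a smooth projective surface.
\begin{enumerate}
\item $Y$ is SSI up to phantoms if and only if it contains no rational curves and $p_g+q>0$.
\item The conclusion of Theorem~\ref{thm:products} holds for $Y$ if and only if $K_Y$ is nef and $p_g+q>0$.
\end{enumerate}
\end{corollary}

We do not prove that the original decomposition is itself linear, and our method cannot exclude that a nonzero component is replaced by zero. A similar difficulty makes the results of \cite{BBOR} conditional. We do show, in both theorems, that this can happen only to a universal phantom whose Hochschild cohomology $\HH^{-1}$ is nonzero. This gives the following counterpart of \cite[Proposition~1.6(1)]{Pir23}.

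\begin{corollary}\label{cor:phantoms}
Let $Y$ and $T$ be as in Theorem~\ref{thm:products}.
\begin{enumerate}
\item If $\D(T)$ is indecomposable, then in any nontrivial decomposition of $\D(Y\times T)$ one component is a universal phantom with $\HH^{-1}\neq0$.
\item If $\D(T)$ has no phantoms, then $\D(Y\times T)$ has no phantoms with $\HH^{-1}=0$.
\end{enumerate}
\end{corollary}

The idea of the proof is simple. A class $\alpha\in H^2(Y,\cO_Y)$ defines a formal gerbe $\exp(t\alpha)$, and any decomposition of $\D(X)$ deforms along it. A twisted sheaf flat over $\CC[[t]]$ can only live over subvarieties on which the two-forms vanish, much as in Mumford's theorem on zero-cycles \cite{Mum68}. In our situation these subvarieties are curves. A curve of positive genus has a nontrivial Jacobian even if $Y$ is simply connected, and rigidity under this Jacobian pushes the deformed kernel onto the diagonal of $Y$. Near the diagonal the two copies of the gerbe cancel. Hence the generic fiber of the kernel is untwisted and algebraic, and it defines a new, linear, decomposition of the original variety.

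Several ingredients have precedents. Deformations of decompositions in families of varieties were studied in \cite{BOR}. The scarcity of sheaves on generic deformations of K3 surfaces, and generic fibers of formal deformations, appear in \cite{Ver08,HMS08,HMS11}. Picard schemes of nonreduced curves were applied to admissible subcategories in \cite{Pir25}, and our argument in Section~\ref{sec:curves} adapts those of \cite{KO15,Pir23}. Lemma~\ref{lem:punctured} is in the spirit of Laufer's deformations of neighborhoods of curves \cite{Lau79}.

\subsubsection*{Structure of the paper}
Section~\ref{sec:prelim} concerns kernels and their formal deformations. Section~\ref{sec:curves} contains the rigidity statement over curves. Theorem~\ref{thm:main} is proved in Section~\ref{sec:forms}. Theorem~\ref{thm:products} and the corollaries are proved in Section~\ref{sec:products}.

\subsubsection*{Notation and conventions}
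The ground field $\kk$ is algebraically closed of characteristic zero in Sections~\ref{sec:prelim} and~\ref{sec:curves} and in Lemma~\ref{lem:product}. Elsewhere it is $\CC$ unless we extend it explicitly. Varieties are irreducible and quasi-projective, and functors between derived categories are derived. A \emph{decomposition} is a semiorthogonal decomposition $\langle\cA,\cB\rangle$ with $\RHom(\cB,\cA)=0$; components may be zero. A \emph{phantom} is a nonzero admissible subcategory with $K_0=0$. We write $\langle G\rangle$ for the thick subcategory generated by an object $G$, and we use one letter for a kernel and its functor.

\section{Preliminaries}\label{sec:prelim}

\subsection{Kernels of decompositions}\label{ssec:kernels}
Let $X$ be smooth and projective, and let $\D(X)=\langle\cA,\cB\rangle$. By \cite{Kuz11} there is a decomposition
\[
\D(X\times X)=\langle\D(X)\boxtimes\cA,\ \D(X)\boxtimes\cB\rangle,
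\]
and membership in either component can be tested on the fibers $\{x\}\times X$. The projection triangle $Q\to\cO_\Delta\to P$ of the diagonal gives the kernels of the projection functors. We have $\HH^*(\cA)=\Ext^*(P,P)$ and $\HH^*(\cB)=\Ext^*(Q,Q)$; see \cite{Kuz09}.

\begin{lemma}\label{lem:criterion}
A triangle $Q\to\cO_\Delta\to P$ in $\D(X\times X)$ comes from a decomposition as soon as $\RHom(Q(\cO_{x'}),P(\cO_x))=0$ for all closed points $x,x'$.
\end{lemma}

\begin{proof}
Let $Q^R$ be the right adjoint of $Q$. The Fourier--Mukai functor $Q^RP$ kills all skyscraper sheaves, so it is zero. Thus the thick subcategories generated by the images of $P$ and $Q$ are semiorthogonal. The triangle shows that they generate $\D(X)$, and by the fiberwise test it is the projection triangle of $\cO_\Delta$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $f\colon X\to Y$ be a morphism of smooth projective varieties. A decomposition of $\D(X)$ is $Y$-linear if and only if $\supp P\subset X\times_YX$.
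\end{lemma}

\begin{proof}
If it is linear and $y\neq f(x)$, then $P(\cO_x)\otimes f^*\cO_y\cong P(\cO_x\otimes f^*\cO_y)=0$. Conversely, assume the condition on supports, and let $L$ be a line bundle on $Y$. The objects $P(\cO_x)$ and $Q(\cO_{x'})$ are supported on fibers of $f$, near which $f^*L$ is trivial. As in Lemma~\ref{lem:criterion}, we get $Q^R(f^*L\otimes P(-))=0$, that is, $f^*L\otimes\cA\subset\cA$. Line bundles generate $\Perf(Y)$, so $\cA$ and its orthogonal are linear.
\end{proof}

The next lemma is a form of the rigidity proved in \cite{KO15,BOR}.

\begin{lemma}\label{lem:descent}
If $K\supset\kk$ is algebraically closed, every decomposition of $\D(X_K)$ is the base change of a decomposition of $\D(X)$.
\end{lemma}

\begin{proof}
Spread out the triangle of kernels and the vanishing $Q^RP=0$ over a smooth affine variety $S$ with $\kk(S)\subset K$. The fiber at a closed point $s$ gives a decomposition $\langle\cA_s,\cB_s\rangle$ of $\D(X)$. Let $G$ be a classical generator of $\D(X)$. The perfect complexes
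\[
\RHom(Q_s(G)\boxtimes\cO_S,P(G\boxtimes\cO_S)),\qquad
\RHom(Q(G\boxtimes\cO_S),P_s(G)\boxtimes\cO_S)
\]
on $S$ vanish at $s$, and hence at the generic point. So the two given components are contained in the base changes of $\cA_s$ and $\cB_s$, and therefore equal them.
\end{proof}

We also need to restrict decompositions to some open subsets. Call an open subset $X^\circ\subset X$ \emph{saturated} if for $(x,x')\in\supp P$ we have $x\in X^\circ$ exactly when $x'\in X^\circ$. In that case the projection functors preserve the objects supported on the complement of $X^\circ$, and likewise for $X^\circ\times X^\circ$. Hence the decompositions descend to the Verdier quotients $\D(X^\circ)$ and $\D(X^\circ\times X^\circ)$. The restricted kernels have supports proper over both factors, and they still represent the projection functors. \emph{Every decomposition of a nonproper variety in this paper arises in this way.}

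\subsection{Twisted formal deformations}
Put $R=\kk[[t]]$. A \emph{deformation} of a smooth variety $X$ is a pair $(\fX,\tau)$, where $\fX$ is a smooth $t$-adic formal $R$-scheme with special fiber $i\colon X\to\fX$, and $\tau$ is a \v{C}ech $2$-cocycle with values in $1+t\cO_\fX$. Let $\D(\fX,\tau)$ be the derived category of complexes of $\tau$-twisted $\cO_\fX$-modules with bounded coherent cohomology. Its objects are perfect, because $\fX$ is regular. The twist is trivial modulo $t$, so an object $F$ has a reduction $F_0=i^*F\in\D(X)$, with the same support. We call $F$ \emph{torsion} if a power of $t$ kills its cohomology sheaves.

We use two standard facts about derived $t$-completeness; see, \textit{e.g.}, \cite[Sections~1.5--1.6]{KS12}. A complete complex with zero reduction is zero. A complex lies in $\D(\fX,\tau)$ if and only if it is complete and its reduction lies in $\D(X)$.

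\begin{proposition}\label{prop:lift}
Let $\D(X)=\langle\cA,\cB\rangle$. Then the subcategories $\widehat\cA=\{F\mid F_0\in\cA\}$ and $\widehat\cB=\{F\mid F_0\in\cB\}$ form a decomposition of $\D(\fX,\tau)$.
\end{proposition}

\begin{proof}
For $a\in\widehat\cA$ and $b\in\widehat\cB$, the complex $\RHom(b,a)$ is complete with reduction $\RHom(b_0,a_0)=0$. So it vanishes.

The triangle $G[1]\to i^*i_*G\to G$ shows that $i_*\cA\subset\widehat\cA$ and $i_*\cB\subset\widehat\cB$. Torsion objects are generated by $i_*\D(X)$, so each of them has a projection triangle. Now let $F$ be arbitrary, and let $F/t^n$ be the cone of $t^n$. Working in the derived $\infty$-category, we get a tower of projection triangles $B_n\to F/t^n\to A_n$. Its homotopy limit is a triangle of complete complexes $B\to F\to A$.

The tower $i^*(F/t^n)$ is $F_0\oplus F_0[1]$ with transition maps $(\mathrm{id},0)$, and the tower $i^*A_n$ is its projection to $\cA$. The functor $i^*$ commutes with homotopy limits, so $i^*A$ is the projection of $F_0$ to $\cA$. Hence $A\in\widehat\cA$. In the same way $B\in\widehat\cB$.
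\end{proof}

Apply this to $\fX\times\fX$ with the twist $p_1^*\tau^{-1}\cdot p_2^*\tau$. The structure sheaf of the diagonal is a twisted sheaf, and its projection triangle
\begin{equation}\label{eq:kernels}
\hQ\longrightarrow\cO_\Delta\longrightarrow\hP
\end{equation}
reduces to $Q\to\cO_\Delta\to P$. The functors with kernels $\hP$ and $\hQ$ commute with reduction. They therefore take values in $\widehat\cA$ and $\widehat\cB$, and so they are the projection functors.

\subsection{Generic fibers}
Let $R_m=\kk[[t^{1/m}]]$, and let $K=\bigcup_m R_m[1/t]$, an algebraically closed field. The constructions above commute with base change to $R_m$, and we make such base changes without comment. Define
\[
\D_K(\fX,\tau)=\varinjlim\nolimits_m\ \D(\fX_{R_m},\tau)[1/t].
\]
Inverting $t$ in the $\Hom$ groups is the same as taking the Verdier quotient by torsion objects. The category $\D_K(\fX,\tau)$ inherits a decomposition $\langle\cA_K,\cB_K\rangle$.

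A \emph{$K$-point} $x$ of $\fX$ is a section over some $R_m$. The twist is trivial on a section, so $x$ defines an object $\cO_x$. We write $\supp_KF$ for the set of $K$-points $x$ such that $x^*F$ is not torsion. The \emph{essential support} of $F$ is the closed subset
\[
\esupp F=\bigcup\nolimits_j\supp\bigl(\cH^j(F)/\text{torsion}\bigr)\subset X.
\]
Every closed point of a flat formal $R$-scheme topologically of finite type lifts to a $K$-point. Thus the closed points of $\esupp F$ are the reductions of the points of $\supp_KF$. In particular, $F$ is torsion if and only if $\supp_KF$ is empty.

\begin{lemma}\label{lem:generic}
Let $F\in\D(\fX,\tau)$, and let $Z\subset X$ be closed.
\begin{enumerate}
\item If $\esupp F\subset Z$, then $F$ is isomorphic in $\D_K$ to an object supported on $Z$.
\item If $F$ is torsion and supported on $Z$, then $[F_0]=0$ in the Grothendieck group of complexes supported on $Z$. Objects isomorphic in $\D_K$ have reductions with equal classes in $K_0(X)$.
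\item Suppose that $F$ has proper support, $F_0\ne0$, and $\Ext^{-1}(F_0,F_0)=0$. Then $F$ is not torsion, and $\Ext^{-1}(F,F)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The objects of $\D_K$ isomorphic to ones supported on $Z$ form a triangulated subcategory, and it contains the cohomology sheaves of $F$.

(2) The object $F$ is an iterated extension of objects $i_*G$ with $G$ supported on $Z$, and $[i^*i_*G]=0$. An isomorphism in $\D_K$ is, up to a power of $t$, a morphism with torsion cone.

(3) The complex $\RHom(F,F)$ is perfect over $R$, with reduction $\RHom(F_0,F_0)$. By the universal coefficient sequence, $\Ext^{-1}(F,F)=0$ and $\Hom(F,F)$ is torsion-free. So no power of $t$ kills the identity of $F$.
\end{proof}

Let $Z\subset X$ be closed, and let $W$ range over the closed formal subschemes of $\fX$ whose underlying sets lie in $Z$. A \emph{trivialization of $\tau$ along $Z$} is a compatible system $\cL$ of twisted line bundles on these $W$, trivialized modulo $t$. Two trivializations differ by a system of ordinary line bundles which are trivial modulo $t$.

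\begin{lemma}\label{lem:algebraize}
Suppose that $Z$ is projective, that some line bundle $H$ on a neighborhood of $Z$ in $\fX$ is ample on $Z$, and that $\cL$ trivializes $\tau$ along $Z$. Then each $W$ is the completion of a projective $R$-scheme, and tensoring with $\cL^{-1}$ identifies the subcategory of objects of $\D(\fX,\tau)$ supported on $Z$ with $D^b(\varinjlim_W\Coh W)$. The same holds for objects whose cohomology is killed by a power of the ideal of a fixed $W$, with the limit taken over the thickenings of $W$.
\end{lemma}

\begin{proof}
On the level of sheaves this is Grothendieck's existence theorem. To pass to derived categories, it suffices to show that any class in $\Ext^j(F,G)$, where $j>0$ and $F,G$ are sheaves of the given kind, is killed by a surjection onto $F$ from another such sheaf. Let $I$ be the ideal of some $W$ on which $F$ and $G$ live, and put $E_N=\cL\otimes H^{-m}\otimes\cO/I^N$. For $m\gg0$, a sum of copies of $E_1$ surjects onto $F$. Since $G$ has no higher local cohomology along $I$,
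\[
\varinjlim\nolimits_N\Ext^j(E_N,G)=H^j(W,G\otimes\cL^{-1}\otimes H^m),
\]
and this group vanishes for $m\gg0$.
\end{proof}

We write $W_K$ for the geometric generic fiber of the algebraization of $W$.

\section{Rigidity over curves}\label{sec:curves}

Let $(\fY,\tau)$ be a deformation of a smooth variety $Y$. Let $f\colon\fX\to\fY$ be a proper morphism of smooth formal schemes with a relatively ample line bundle, and give $\fX$ the twist $f^*\tau$. Fix a decomposition of $\D(X)$.

In this section a \emph{curve} in $Y$ is a projective closed subset $C$ of dimension at most one. A \emph{relative curve} is a closed formal subscheme $D\subset\fY$ whose underlying set is a curve. Abelian sheaves on $C$ have no $H^2$. Hence $\tau$ is trivial near $C$, and an ample line bundle on $Y$ lifts to a neighborhood of $C$ in $\fY$. So Lemma~\ref{lem:algebraize} applies to $f^{-1}(C)$. It shows that any object $a\in\D_K(\fX,f^*\tau)$ with essential support over $C$ has the form
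\[
a=j_*a',\qquad a'\in\D(X_{D,K}),\qquad j\colon X_D=f^{-1}(D)\hookrightarrow\fX,
\]
for a relative curve $D$ supported on $C$. Given such a presentation and a perfect complex $M$ on $D_K$, put $a\otimes M=j_*(a'\otimes f^*M)$. We will show that line bundles $M$ of degree zero preserve the components, although they need not extend to $\fY$.

For a projective scheme $\Gamma$ of dimension at most one over $K$, let $\Pic^0(\Gamma)$ be the group of line bundles of degree zero on every component. Let $J(\Gamma)$ be the identity component of the Picard scheme of $\Gamma$ rigidified along a sufficiently large finite subscheme. It is a smooth connected commutative algebraic group with a universal line bundle, and its points surject onto $\Pic^0(\Gamma)$; see \cite[Sections~8.1 and~9.2]{BLR90}.

\begin{lemma}\label{lem:theta}
Let $F$ be a coherent sheaf on $\Gamma$ with $H^*(\Gamma,F\otimes M)=0$ for all $M\in\Pic^0(\Gamma)$. Then every irreducible component of $\supp F$ is a rational curve.
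\end{lemma}

\begin{proof}
The support has no isolated points, since $H^0(F)=0$. Let $\mathcal P$ be the universal bundle on $\Gamma\times J$, where $J=J(\Gamma)$, and let $\nu_i\colon\Gamma_i\to\Gamma$ be the normalizations of the one-dimensional components. Pullback gives a surjective homomorphism $\rho\colon J\to\prod\operatorname{Jac}(\Gamma_i)$. The $\ell$-adic cohomology of a connected commutative algebraic group is the exterior algebra on $H^1$, so $\rho^*$ is injective on cohomology.

For a coherent sheaf $G$ on $\Gamma$, put
\[
\lambda(G)=c_1\bigl(\det Rp_{J*}(p_\Gamma^*G\otimes\mathcal P)\bigr)\in H^2(J,\mathbb Q_\ell(1)).
\]
This is additive in $G$. It vanishes on skyscraper sheaves, because $\mathcal P$ is trivial over a point of each connected component of $\Gamma$. Also $\lambda(\nu_{i*}\cO)=-\rho^*\theta_i$, where $\theta_i$ is the theta class. Therefore $\lambda(F)=-\rho^*\sum m_i\theta_i$, where the $m_i$ are the generic lengths of $F$. The hypothesis gives $\lambda(F)=0$. So $\theta_i=0$, and $\Gamma_i\cong\PP^1$, whenever $m_i>0$.
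\end{proof}

Let $\fc$ be a family of curves in $Y$ which contains all points and is closed under finite unions. We say that the decomposition \emph{preserves} $\fc$ if, whenever $F$ is supported over a member of $\fc$, the essential support of $\hP(F)$ also lies over a member of $\fc$. The second curve may be larger than the first.

\begin{proposition}\label{prop:rigidity}
Suppose that the decomposition preserves $\fc$. Let $a=j_*a'\in\cA_K$ be as above, with $D$ supported on a member of $\fc$. Then $a\otimes M\in\cA_K$ for all $M\in\Pic^0(D_K)$.
\end{proposition}

\begin{proof}
Choose a classical generator $E$ of $\Perf(D_K)$, and put $a_1=\hP(a\otimes E)$. Each $a\otimes M$ lies in $\langle a\otimes E\rangle$. Applying $\hP$, we see that
\begin{equation}\label{eq:generator}
a\otimes M\in\cA_K\quad\Longrightarrow\quad a\otimes M\in\langle a_1\rangle.
\end{equation}
By hypothesis, $a_1$ has a presentation $j_{1*}a_1'$ over a relative curve $D'\supset D$. Choose a classical generator $E'$ of $\Perf(D'_K)$, and put $b_1=\hQ(a_1\otimes E')$. For any line bundle $L$ on $D'_K$, the object $\hQ(a_1\otimes L)$ lies in $\langle b_1\rangle$. It is therefore zero if and only if the complex
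\[
\RHom(b_1,a_1\otimes L)\cong R\Gamma\bigl(D'_K,\ f_*(j_1^*b_1^\vee\otimes a_1')\otimes L\bigr)
\]
is zero. By semicontinuity, the set $\Omega\subset J(D'_K)$ of those $L$ for which $a_1\otimes L\in\cA_K$ is open. It contains the identity.

Let $L\in\Omega$. Since $D'_K$ has dimension at most one, $L$ lifts compatibly to all its thickenings, over the same finite extension of $R[1/t]$. By Lemma~\ref{lem:algebraize}, tensoring with $L$ is then an exact endofunctor of the thick subcategory of objects living on these thickenings. It takes $a_1$ into $\cA_K$, and so it takes $\langle a_1\rangle$ into $\cA_K$. By \eqref{eq:generator}, the set
\[
\{M\in\Pic^0(D_K)\mid a\otimes M\in\cA_K\}
\]
is stable under multiplication by $L|_{D_K}$. This set contains $\cO$. As $\Omega\cdot\Omega=J(D'_K)$ and $J(D'_K)$ surjects onto $\Pic^0(D_K)$, it is the whole group.
\end{proof}

\begin{corollary}\label{cor:points}
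Suppose that the decomposition preserves $\fc$, and let $x$ be a $K$-point of $\fX$. Then one of the following holds:
\begin{enumerate}
\item $\supp_K\hP(\cO_x)$ lies over $f(x)$;
\item there are a relative curve $D$, supported on a member of $\fc$, and a finite union $\Gamma\subset D_K$ of rational curves, such that $f(x)\in\Gamma$ and $\supp_K\hP(\cO_x)$ lies over $\Gamma$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $b\to\cO_x\to a$ be the projection triangle, and write $a=j_*a'$ over a relative curve $D$. The untwisted complex $f_*R\cH om(b,a)$ is the pushforward of
\[
\cH=f_*(j^*b^\vee\otimes a')\in\D(D_K).
\]
Proposition~\ref{prop:rigidity} gives $R\Gamma(\cH\otimes M)=0$ for all $M\in\Pic^0(D_K)$. On a curve the hypercohomology spectral sequence degenerates, so the same holds for each cohomology sheaf of $\cH$. By Lemma~\ref{lem:theta}, $\Gamma=\supp\cH$ is a union of rational curves, possibly empty.

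Let $y\notin\Gamma\cup\{f(x)\}$ be a $K$-point. The projection triangle shows that $f_*R\cH om(a,a)$ vanishes at $y$. Hence some function $g$ on an affine open subset of $\fY$, with $g(y)\ne0$, kills the identity of $a$ over that subset. So $a$ vanishes over $y$, and $\supp_Ka$ lies over $\Gamma\cup\{f(x)\}$.

If $f(x)\in\Gamma$, we are in the second case. Otherwise the part $a''$ of $a$ lying over $\Gamma$ is a direct summand. It belongs to $\cA_K$, so $\Hom(a,a'')=\Hom(\cO_x,a'')=0$, and $a''=0$.
\end{proof}

\section{Stable indecomposability via two-forms}\label{sec:forms}

Let $Y$ be a smooth complex projective variety. A subvariety is \emph{isotropic} if all holomorphic two-forms on $Y$ restrict to zero on its smooth locus. There are only countably many classes of algebraic cycles in $H^*(Y,\CC)$. We may therefore choose $\alpha\in H^2(Y,\cO_Y)=H^{0,2}(Y)$ so that for every such class $\gamma$,
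\begin{equation}\label{eq:general}
\alpha\cdot\gamma=0\quad\Longrightarrow\quad H^{0,2}(Y)\cdot\gamma=0.
\end{equation}
Represent $\alpha$ by a cocycle on an affine cover. In this section $\fY$ is the completion of $Y_R$, and $\tau=\exp(t\alpha)$.

\begin{lemma}\label{lem:isotropic}
Let $f\colon X\to Y$ be a morphism from a smooth projective variety, and let $\fX$ be the completion of $X_R$. If $F\in\D(\fX,f^*\tau)$ and $f(\esupp F)$ has dimension at least two, then $f(\esupp F)$ contains an isotropic surface.
\end{lemma}

\begin{proof}
Take the sum of the torsion-free quotients of the cohomology sheaves of $F$, twist it by a sufficiently ample line bundle, and push it forward. If $F$ is defined over $R_m$, also restrict scalars to $R$. We get an $R$-flat twisted coherent sheaf $G$ on $\fY$ with support $f(\esupp F)$. Let $d\ge2$ and $c$ be the dimension and the codimension of this support.

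The obstruction to extending $G_0$ to a flat twisted sheaf modulo $t^2$ is $\alpha\cdot\mathrm{id}\in\Ext^2(G_0,G_0)$, so this class is zero. Multiplying it by the $c$-th power of the Atiyah class and taking the trace gives $\alpha\cdot\ch_c(G_0)=0$. Now $\ch_c(G_0)=\sum m_i[Z_i]$, where the $Z_i$ are the $d$-dimensional components of the support and $m_i>0$. By \eqref{eq:general}, for every holomorphic two-form $\sigma$ and a K\"ahler form $h$,
\[
\sum m_i\int_{Z_i}\sigma\wedge\bar\sigma\wedge h^{d-2}=0.
\]
The integrands are nonnegative, and vanish only where $\sigma|_{Z_i}$ does. So each $Z_i$ is isotropic, and so is a general surface section of it.
\end{proof}

\begin{lemma}\label{lem:trivial}
Let $C\subset Y$ be a curve, possibly empty. The twist $p_1^*\tau^{-1}\cdot p_2^*\tau$ on $\fY\times\fY$ has a trivialization along $V=\Delta_Y\cup(C\times C)$ whose restriction to the diagonal is $\cO_\fY$.
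\end{lemma}

\begin{proof}
Consider $\beta=p_2^*\alpha-p_1^*\alpha\in H^2(Y\times Y,\CC)$. It vanishes on $\Delta_Y$. It also vanishes on $C\times C$, because $\alpha$ has type $(0,2)$ and so restricts to zero in $H^2(C,\CC)$. The restriction $H^1(C\times C,\CC)\to H^1(C,\CC)$ to the diagonal is surjective. By the Mayer--Vietoris sequence, $\beta$ vanishes in $H^2(V,\CC)$.

By GAGA, the image of $\beta$ in $H^2(V_n,\cO)$ is then zero for every infinitesimal neighborhood $V_n$ of $V$. The groups $H^1(V_n,\cO)$ are finite-dimensional, so they satisfy the Mittag-Leffler condition. Hence the cocycle $\beta$ is the coboundary of a cochain $\eta$ on the formal completion of $Y\times Y$ along $V$. The functions $\exp(t\eta)$ define a trivialization. Its restriction to the diagonal is an ordinary line bundle $N$, trivial modulo $t$, and we correct it by $p_2^*N^{-1}$.
\end{proof}

The following statement is the core of the paper.

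\begin{theorem}\label{thm:relative}
Let $X\xrightarrow{f}Y\xrightarrow{g}B$ be morphisms of smooth projective varieties. Assume that $g$ contracts no isotropic surface to a point, and contracts at most countably many rational curves. Let $\D(X)=\langle\cA,\cB\rangle$ be a $B$-linear decomposition with kernel $P$. Then there are a finite union $C$ of rational curves contracted by $g$ and a decomposition $\D(X)=\langle\cA^\natural,\cB^\natural\rangle$ with kernel $P^\natural$ such that:
\begin{enumerate}
\item $\supp P^\natural\subset\supp P\cap(f\times f)^{-1}\bigl(\Delta_Y\cup(C\times C)\bigr)$;
\item $[P^\natural]=[P]$ in $K_0(X\times X)$;
\item if $\cA\neq0$ and $\HH^{-1}(\cA)=0$, then the same holds for $\cA^\natural$, and similarly for $\cB$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $Y$ has no isotropic surfaces, we can take $B$ to be a point. Indeed, uncountably many rational curves would give a uniruled surface in $Y$, and such a surface is isotropic.
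\end{remark}

\begin{proof}
Lift the decomposition to $(\fX,f^*\tau)$, where $\fX$ is the completion of $X_R$.

\emph{Step 1: the essential support of the kernel.}
Let $\fc$ be the family of curves in $Y$ with finite image in $B$. If $F$ is supported over such a curve, then by Lemma~\ref{lem:linear} the object $\hP(F)$ is supported over finitely many fibers of $g$. By Lemma~\ref{lem:isotropic}, the set $f(\esupp\hP(F))$ has dimension at most one. Thus the decomposition preserves $\fc$.

A closed point of $\esupp\hP$ is the reduction of a pair $(x,x')$ with $x'\in\supp_K\hP(\cO_x)$. By Corollary~\ref{cor:points}, either $f(x)=f(x')$, or both points lie on rational curves in $Y_K$ that specialize into a member of $\fc$. A rational curve specializes to a union of rational curves. So the closed set $(f\times f)(\esupp\hP)$ is covered by $\Delta_Y$ and the countably many products $C_1\times C_2$ of contracted rational curves. Since $\CC$ is uncountable, finitely many of these suffice. We obtain $C$ with
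\[
\esupp\hP\subset Z:=(f\times f)^{-1}(V),\qquad V=\Delta_Y\cup(C\times C).
\]

\emph{Step 2: untwisting.}
By Lemma~\ref{lem:generic}(1), the triangle \eqref{eq:kernels} is isomorphic in the generic category to a triangle of objects supported on $Z$, with the same middle term. Untwist it using Lemma~\ref{lem:trivial} and algebraize it using Lemma~\ref{lem:algebraize}. The result is a triangle
\[
Q'\longrightarrow\cO_\Delta\longrightarrow P'
\]
of ordinary complexes on the projective scheme $(X\times X)_R$. Untwisting does not change reductions, so $[P'_0]=[P]$ by Lemma~\ref{lem:generic}(2).

\emph{Step 3: the generic fiber is a decomposition.}
We check the condition of Lemma~\ref{lem:criterion} for $P'_K$ and $Q'_K$. Let $x,x'\in X(K)$, and let $y,y'\in Y(\CC)$ be the reductions of their images. The fiber $V_y$ of $V$ over $y$ is $C$ if $y\in C$, and is $\{y\}$ otherwise. Restricting our trivialization to $\{f(x)\}\times\fY$ gives a trivialization of $\tau$ along $V_y$, and $P'_K(\cO_x)$ is the corresponding untwisting of $\hP(\cO_x)$. Likewise, $Q'_K(\cO_{x'})$ is an untwisting of $\hQ(\cO_{x'})$ along $V_{y'}$.

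If $V_y$ and $V_{y'}$ are disjoint, the two objects are orthogonal. Otherwise $V_y=V_{y'}$, and the two trivializations differ by a line bundle $M$ which is trivial modulo $t$. On any relative curve $D$ supported on $V_y$, such a bundle defines an element of $\Pic^0(D_K)$. Therefore
\[
\RHom\bigl(Q'_K(\cO_{x'}),P'_K(\cO_x)\bigr)\cong\RHom_{\D_K}\bigl(\hQ(\cO_{x'}),\hP(\cO_x)\otimes M\bigr),
\]
and this vanishes by Proposition~\ref{prop:rigidity}.

\emph{Step 4: descent.}
We have found a decomposition of $\D(X_K)$. By Lemma~\ref{lem:descent}, it comes from a decomposition of $\D(X)$, whose kernel $P^\natural$ satisfies $P^\natural_K\cong P'_K$. A closed point of $\supp P^\natural$ is the reduction of the corresponding constant $K$-point, which lies in $\supp_K\hP$. So $\supp P^\natural\subset\esupp\hP\subset\supp P\cap Z$, which is (1). By Lemma~\ref{lem:generic}(2) we have $[P^\natural]=[P'_0]=[P]$, which is (2). Finally,
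\[
\Ext^*(P^\natural,P^\natural)\otimes K\cong\Ext^*(\hP,\hP)\otimes_RK,
\]
and similarly for $Q$. So (3) follows from Lemma~\ref{lem:generic}(3).
\end{proof}

\begin{theorem}[{ = Theorem~\ref{thm:main}}]\label{impl:main}
Let $Y_1,\dots,Y_r$ be smooth projective varieties without rational curves. Suppose that on each irreducible surface in $Y_i$, some holomorphic one-form or two-form of $Y_i$ is nonzero. Then every smooth projective variety $Y$ finite over $\prod Y_i$ is SSI up to phantoms. The linear decomposition can be chosen so that nonzero components with $\HH^{-1}=0$ remain nonzero.
\end{theorem}

\begin{proof}
Let $X\to Y$ be given. By \cite[Theorem~1.4]{Pir23}, every decomposition of $\D(X)$ is linear over the abelian variety $\operatorname{Alb}(Y_i)$. All one-forms vanish on a surface contracted to a point by the Albanese morphism of $Y_i$, so such a surface is not isotropic. Hence Theorem~\ref{thm:relative} applies to $X\to Y_i\to\operatorname{Alb}(Y_i)$, with $C$ empty.

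Apply it for $i=1,\dots,r$ in turn. The support of the kernel can only shrink, so the final kernel is supported on $X\times_{Y_i}X$ for all $i$. By Lemma~\ref{lem:linear}, the final decomposition is linear over $\prod Y_i$. An ample line bundle on this product pulls back to an ample line bundle on $Y$, whose powers generate $\Perf(Y)$. So the decomposition is $Y$-linear.
\end{proof}

\section{Products}\label{sec:products}

Fix a smooth projective variety $T$. For $X=Y\times T$ we can deform $Y$ itself, and not only the twist. We first show that it is enough to move the generic fiber of the kernel onto the diagonal of $Y$. Given a decomposition of $\D(T)$, we write $P_T$ and $Q_T$ for its projection functors and for the functors they induce on products with $T$.

\begin{lemma}\label{lem:product}
Let $(\fY,\tau)$ be a deformation of a smooth variety $Y$, let $f\colon\fX=\fY\times T\to\fY$ be the projection, and fix a decomposition of $\D(Y\times T)$. Assume that $\supp_K\hP(\cO_x)$ lies over $f(x)$ for every $K$-point $x$. Then there is a decomposition of $\D(T)$ such that the kernels $Q_T\circ\hP$ and $P_T\circ\hQ$ are torsion.
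\end{lemma}

\begin{proof}
Let $y$ be a $K$-point of $\fY$, and let $\widehat\cO_y\cong K[[z_1,\dots,z_n]]$ be the completed local ring of the generic fiber at $y$. The objects of $\D_K$ lying over $y$ form the derived category of coherent sheaves on $T\times\operatorname{Spec}\widehat\cO_y$ supported on the closed fiber. By hypothesis, the projection functors preserve this subcategory. Put
\[
\cA_y=\{E\in\D(T_K)\mid\cO_y\boxtimes E\in\cA_K\},
\]
and define $\cB_y$ in the same way. These subcategories are semiorthogonal.

Let $F\in\cA_K$ lie over $y$. Its tensor product with the Koszul complex of $z_1,\dots,z_n$ is $\cO_y\boxtimes F|_y$, and it lies in $\langle F\rangle$. So $F|_y\in\cA_y$. The $z_j$ act nilpotently on $F$, so conversely $F\in\langle\cO_y\boxtimes F|_y\rangle$. Hence the pushforward of $F$ to $T_K$ lies in $\cA_y$. The same holds for $\cB_K$. Pushing forward the projection triangle of $\cO_y\boxtimes E$, we find that $\D(T_K)=\langle\cA_y,\cB_y\rangle$. If $P_y$ is the projection to $\cA_y$, then
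\begin{equation}\label{eq:local}
\hP(M\boxtimes E)\cong M\boxtimes P_y(E)
\end{equation}
for each $\widehat\cO_y$-module $M$ of finite length, because $M\boxtimes\cA_y\subset\cA_K$ and $M\boxtimes\cB_y\subset\cB_K$.

Fix one point $y_0$. By Lemma~\ref{lem:descent}, the decomposition $\langle\cA_{y_0},\cB_{y_0}\rangle$ comes from one of $\D(T)$. Put $N=Q_T\circ\hP$. The set $\supp_KN$ lies over the diagonal of $\fY$, and by \eqref{eq:local} it has no points over $y_0$. Let $I\subset\cO_\fY$ be the ideal of functions whose pullbacks from the second factor kill the torsion-free quotients of the cohomology sheaves of $N$. Since $\supp N$ is proper over $\fY$, this ideal is coherent, and it is the unit ideal at $y_0$. As $\fY$ is integral, $I$ has nonzero image in $\widehat\cO_y$ for every $y$.

Now fix $y$, and choose a local section $g$ of $I$ which is nonzero in $\widehat\cO_y$. After inverting $t$, some power $g^r$ acts by zero on $N$ over the open set where $g$ is defined. So $g^r$ acts by zero on $N(M\boxtimes E)\cong M\boxtimes Q_TP_y(E)$ for all $M$ and $E$. Choosing $M$ with $g^rM\ne0$ gives $Q_TP_y=0$. This holds for all $y$, so $\supp_KN$ is empty. The proof for $P_T\circ\hQ$ is the same.
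\end{proof}

To compare classes we use the identity
\begin{equation}\label{eq:difference}
[P]-[\cO_{\Delta_Y}\boxtimes P_T]=[Q_T\circ P]-[P_T\circ Q].
\end{equation}

\subsection{Symplectic varieties}

\begin{proposition}\label{prop:symplectic}
Let $Y$ be a smooth projective variety with an everywhere nondegenerate holomorphic two-form $\sigma$. Then every decomposition of $\D(Y\times T)$ agrees up to phantoms with one induced from $T$. Nonzero components with $\HH^{-1}=0$ remain nonzero.
\end{proposition}

\begin{proof}
Let $h\in H^1(\Omega^1_Y)$ be an ample class, and let $\kappa\in H^1(T_Y)$ be the class with $\kappa\lrcorner\sigma=h$. By the Bogomolov--Tian--Todorov theorem, $\kappa$ is the Kodaira--Spencer class of a formal deformation $\fY$. Chern characters of sheaves form a countable set. So, avoiding countably many proper affine subspaces, we can choose $\alpha\in H^2(\cO_Y)$ such that for every coherent sheaf $G_0$ and every $j$,
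\begin{equation}\label{eq:general2}
\alpha\cdot\ch_j(G_0)=\pm\kappa\lrcorner\ch_{j+1}(G_0)
\quad\Longrightarrow\quad H^2(\cO_Y)\cdot\ch_j(G_0)=0.
\end{equation}
By \cite{Del68}, $\alpha$ lifts to $\widehat\alpha\in H^2(\cO_\fY)$. Put $\tau=\exp(t\widehat\alpha)$.

We claim that every $R$-flat twisted coherent sheaf $G$ on $\fY$ has finite support. The first-order obstruction to deforming $G_0$ is $\kappa\lrcorner\operatorname{At}(G_0)\pm\alpha\cdot\mathrm{id}$, where $\operatorname{At}$ is the Atiyah class; \textit{cf.} \cite{Tod09}. It vanishes. Applying the semiregularity map of \cite{BF03}, we get $\alpha\cdot\ch_j(G_0)=\pm\kappa\lrcorner\ch_{j+1}(G_0)$ for all $j$.

Suppose that the support has dimension $d\geq1$ and codimension $c$, and put $\gamma=\ch_c(G_0)$. The equation for $j=c-1$ gives $\kappa\lrcorner\gamma=0$; this is also true if $c=0$. The equation for $j=c$, together with \eqref{eq:general2}, gives $H^2(\cO_Y)\cdot\gamma=0$. The product $\gamma\sigma h^{d-1}$ vanishes because its holomorphic degree exceeds $\dim Y$. Contraction with $\kappa$ is a derivation, and $\kappa\lrcorner h\in H^2(\cO_Y)$. Hence
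\[
0=\kappa\lrcorner(\gamma\sigma h^{d-1})=\gamma h^d.
\]
This is impossible, since $\gamma$ is the class of a nonzero effective cycle. The claim follows.

Pushing forward as in Lemma~\ref{lem:isotropic}, we see that every object on $\fY\times T$ has essential support over a finite set. Apply Corollary~\ref{cor:points} to the family of finite sets. Its second case cannot occur, so Lemma~\ref{lem:product} applies. The classes of the kernels agree by \eqref{eq:difference} and Lemma~\ref{lem:generic}(2). If $P_T=0$, then $\hP$ is torsion, and if $Q_T=0$, then $\hQ$ is torsion. So the last assertion follows from Lemma~\ref{lem:generic}(3).
\end{proof}

\subsection{Removing rational curves}
A minimal surface may have rational curves that persist in all its deformations. They disappear if we deform a suitable open subset instead.

Let $Y$ be smooth and projective, and let $U=U_0\cup U_1$ be a union of two nonempty affine open subsets. Choose a basis $v_1,v_2,\dots$ of the countable-dimensional space $H^0(U_0\cap U_1,T_Y)$. Let $\kk$ be the algebraic closure of $\CC(c_1,c_2,\dots)$, where the $c_j$ are independent variables, and let $R=\kk[[t]]$. Glue the completions $\fU_0$ and $\fU_1$ of $(U_0)_R$ and $(U_1)_R$ along their common open subset by the automorphism
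\[
\varphi=\exp\Bigl(\sum\nolimits_{j\ge1}c_jt^jv_j\Bigr).
\]
This gives a deformation $\fU$ of $U_\kk$, with trivial twist.

\begin{lemma}\label{lem:punctured}
If $\dim Y\geq2$ and $\Omega^2_Y$ is nef, then $D_K$ contains no rational curve for any relative curve $D\subset\fU$.
\end{lemma}

\begin{proof}
Suppose otherwise. After passing to some $R_m$ and replacing $D$ by the closure of a component, we may assume that $D$ is integral and flat, and that its normalization $\nu\colon\widetilde D\to D$ has generic fiber $\PP^1$. Write $\mathcal T$ for the relative tangent bundle of $\fU$. We will show that
\begin{equation}\label{eq:unobstructed}
H^1(\PP^1_K,\nu^*\mathcal T)=0.
\end{equation}

The derivation $\partial_j=\partial/\partial c_j$ acts on $\kk$, and coefficientwise on $R_m$. It extends to a derivation $\partial_j^{(i)}$ of $\cO(\fU_i)$ which kills $\cO(U_i)$. Differentiating $\varphi$ shows that on the overlap
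\[
\partial_j^{(0)}-\partial_j^{(1)}=t^jw_j,
\]
where $w_j$ is a section of $\mathcal T$ congruent to $\pm v_j$ modulo $t$. The \v{C}ech classes of the $v_j$ span $H^1(D_0,\mathcal T|_{D_0})$. Since $H^2$ vanishes on $D$, Nakayama's lemma shows that the classes of the $w_j$ generate $H^1(D,\mathcal T|_D)$. Their pullbacks then span $H^1(\PP^1_K,\nu^*\mathcal T)$, because $\nu_*\cO/\cO$ has finite support on $D_K$.

On the other hand, $\partial_j$ extends to a derivation $\delta$ of the structure sheaf of the generic fiber $\PP^1$, killing a coordinate. For $N\gg0$ the derivation $t^N\delta$ preserves $\cO_{\widetilde D}$, and so it acts on the completion of $\widetilde D$. The maps
\[
\xi_i=t^N\bigl(\nu^*\circ\partial_j^{(i)}-\delta\circ\nu^*\bigr),\qquad i=0,1,
\]
are $R_m$-linear derivations, that is, sections of $\nu^*\mathcal T$ over the preimages of the $\fU_i$. They satisfy $\xi_0-\xi_1=t^{N+j}\nu^*w_j$. Thus the class of each $\nu^*w_j$ is torsion, which proves \eqref{eq:unobstructed}.

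Write $\nu^*\mathcal T=\bigoplus\cO(e_i)$ on $\PP^1_K$. By \eqref{eq:unobstructed}, all $e_i\ge-1$. Some $e_i\geq2$, because $d\nu\ne0$. As the rank is at least two, $\nu^*\Omega^2$ has a summand of negative degree. But $\nu^*\Omega^2$ is nef on the special fiber of the projective $R_m$-scheme $\widetilde D$, and hence on its generic fiber. This is a contradiction.
\end{proof}

An arbitrary decomposition of $\D(Y\times T)$ need not restrict to $U\times T$. Theorem~\ref{thm:relative} lets us replace it by one that does. The next statement covers cases (2) and (3) of Theorem~\ref{thm:products}.

\begin{proposition}\label{prop:nef}
Let $Y$ be a smooth projective variety of dimension at least two, with $\Omega^2_Y$ nef and without isotropic surfaces. Then every decomposition of $\D(Y\times T)$ agrees up to phantoms with one induced from $T$. Nonzero components with $\HH^{-1}=0$ remain nonzero.
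\end{proposition}

\begin{proof}
By Theorem~\ref{thm:relative} with $B$ a point, we may assume that $P$ is supported over $\Delta_Y\cup(C\times C)$ for a curve $C$. Then $Y'\times T$ is saturated for every open subset $Y'\subset Y$ which contains $C$ or is disjoint from it.

First take the trivial deformation of $Y\setminus C$. The lifted kernels are constant families supported over the diagonal, and a constant family is torsion only if it is zero. So Lemma~\ref{lem:product} gives a decomposition of $\D(T)$ which induces the given one over $Y\setminus C$. In other words, $Q_T\circ P$ and $P_T\circ Q$ are supported on the projective set $Z=(C\times T)\times(C\times T)$.

Next choose affine open subsets $U_0,U_1$ that cover $C$, for instance the complements of two general very ample divisors. Extend the ground field to $\kk$ as above; this is injective on $K_0$. Lift the decomposition of $\D(U_\kk\times T)$ to $\fU\times T$. Because of the support of $P$, it preserves the family of all projective curves in $U_\kk$. By Corollary~\ref{cor:points} and Lemma~\ref{lem:punctured}, the hypothesis of Lemma~\ref{lem:product} holds. The decomposition of $T$ that we obtain is the one already found, since $\fU$ is the trivial deformation over $U_0\setminus C$.

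Thus $Q_T\circ\hP$ and $P_T\circ\hQ$ are torsion objects supported on $Z$. By Lemma~\ref{lem:generic}(2), their reductions have zero class in the Grothendieck group with supports in $Z$, and hence in $K_0((Y\times T)^2)$. Now \eqref{eq:difference} gives the first assertion. If $P_T=0$, then $\hP$ is torsion with proper support, and similarly for $Q_T$. So the second assertion follows from Lemma~\ref{lem:generic}(3).
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary~\ref{cor:surfaces}]
(1) The conditions are sufficient by Theorem~\ref{thm:main}. For necessity, note that if $X\to Y$ is finite, then a $Y$-linear decomposition of $\D(X)$ is $X$-linear, and hence trivial. If $Y$ contains a rational curve, take $X=\PP^1$ with the decomposition $\langle\cO,\cO(1)\rangle$. If $p_g=q=0$, take $X=Y$ with $\langle\cO_Y^\perp,\cO_Y\rangle$. In either case both components have nonzero $K_0$, so the decomposition does not agree up to phantoms with a trivial one.

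(2) Suppose that $K_Y$ is nef. If $p_g>0$, apply Proposition~\ref{prop:nef}. If $p_g=0$ and $q>0$, then the Albanese morphism maps $Y$ onto an elliptic curve, and its reduced fibers are smooth curves of positive genus; see \cite[Chapter~VI]{Bea96}. So $Y$ has no rational curves, and Theorem~\ref{thm:main} applies. A $Y$-linear decomposition of $\D(Y\times T)$ is induced from $T$ by \cite[Lemma~5.2]{Pir23}.

Conversely, if $K_Y$ is not nef, then $Y$ is $\PP^2$, a $\PP^1$-bundle over a curve, or a blow-up. In these cases, and when $p_g=q=0$, the category $\D(Y)$ has a decomposition in which both components have nonzero $K_0$. So the conclusion fails when $T$ is a point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phantoms}]
Given $\D(Y\times T)=\langle\cA,\cB\rangle$, let $\langle\cA_T,\cB_T\rangle$ be the decomposition provided by Proposition~\ref{prop:symplectic} or~\ref{prop:nef}. In case (1), one of $\cA_T,\cB_T$ is zero. The corresponding component of $\D(Y\times T)$ then has a kernel of class zero and nonzero $\HH^{-1}$.

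In case (2), let $\cA$ be a phantom. Then $K_0(\D(Y)\boxtimes\cA_T)=K_0(\cA)=0$. Pullback embeds $K_0(\cA_T)$ in this group, so $\cA_T=0$ by hypothesis. Hence $\HH^{-1}(\cA)\neq0$.
\end{proof}

\end{document}
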